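# Sign Preservation in Short Panels with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks when a short panel reveals the direction of a treatment effect if units differ in unobserved ways and the treatment reacts to past outcomes. The direction was known to be identified for binary treatments. We answer the question for every distribution of the treatment path and every number of periods, and obtain three results. First, some estimand, of any functional form, always has the sign of the effect *if and only if* the treatment can reach a history from which it moves in one direction only. The same condition governs the nonparametric model, the linear random coefficient model, and the fixed effects binary choice model with any strictly increasing link. It fails for continuous treatments with full support, where a logit with coefficient $1$ and a logit with coefficient $-1$ can generate the same data. Second, we give the corresponding necessary and sufficient condition for the logit with time effects. Third, we show that the logit or probit coefficient on a continuous treatment is not locally identified, even when all latent variables are bounded and have well-behaved densities.

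## 1 Introduction

Consider an analyst who follows many units over a few periods and wants to know whether a treatment raises or lowers an outcome. Two features of such data complicate the task. Units differ in permanent, unobserved ways that affect both the treatment they take and their response to it. The treatment also reacts to past outcomes, as when a firm adjusts its inputs after a good year. The second feature is known as *feedback*, and Imai and Kim (2019) describe the choice of which feature to allow as a basic trade-off in applied work. In a linear model with a constant effect, the estimators of Anderson and Hsiao (1981) and Arellano and Bond (1991) accommodate both.

Outside that model, the best-known results are negative. Chamberlain (2022) shows that the mean of a random coefficient is not identified. Bonhomme, Dano, and Graham (2023) show that the coefficient on a binary treatment is not identified in the fixed effects logit, although its *sign* is. To our knowledge, it has remained open whether the sign survives for other treatments, and in particular for continuous ones. The question matters for the agenda in Bonhomme (2025), who calls for heterogeneity-robust methods that allow for feedback. Any identified convex average of effects would reveal their common sign.

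We settle this question in three steps. First, Theorem 4.1 shows that a sign-preserving estimand exists if and only if the treatment has *one-way histories*, after which it can rise but not fall, or fall but not rise. When it does, a simple instrumental variables estimand works without functional form assumptions. When it does not, no function of the observed distribution works, even if the link is known and the coefficient is common to all units. Second, Theorem 4.2 gives the exact condition for the logit with unit and time effects. Third, Theorem 4.3 extends the failure of point identification in Bonhomme, Dano, and Graham (2023) from binary to continuous treatments.

Our approach comes from Bugni, Canay, and McBride (2023), who study five cross-sectional regressions with post-treatment controls. They write each estimand as a weighted sum, require the correct sign for every distribution of outcomes, and obtain an if-and-only-if condition on the regressors. We apply the same test, but to all estimands at once. To do so, we split the distribution of the treatment into finite trees. On each tree, convexity reduces an arbitrary estimand to a table of weights on the cells of the data. A backward induction then shows that any table with the required signs is uninformative.

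The paper connects to several other lines of work. The positive half of Theorem 4.1 is a direct extension of arguments for binary regressors in Arellano and Bonhomme (2012) and Bonhomme, Dano, and Graham (2023, Remark 1); our contribution is the converse. For the linear random coefficient model, Bonhomme (2025, Section 7) reviews which weighted averages are identified, Marx, Tamer, and Tang (2024) interpret dynamic panel estimands under heterogeneity, and Lee (2026) proves that the mean coefficient is not point identified with a continuous regressor and bounds it. For nonlinear models with finitely supported predetermined covariates, Chernozhukov et al. (2013) derive bounds and Botosaru, Loh, and Muris (2026) characterize sharp identified sets. These works do not determine the treatment distributions under which the sign is always recoverable. Finally, two of our devices have precedents: the convex description of the observable distributions is used by Honoré and Tamer (2006), and limits along extreme fixed effects by Chamberlain (2010).

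Section 2 describes the models and Section 3 defines the two concepts on which the results rest. Section 4 states and discusses the results, and Section 5 concludes. All proofs are in the Appendix.

## 2 Setup and Notation

A unit is observed for $T\ge2$ periods. Its treatment path is $X=(X_1,\dots,X_T)\in\mathbb R^T$ and its outcome path is $Y=(Y_1,\dots,Y_T)$. Superscripts denote histories, so that $X^t=(X_1,\dots,X_t)$. The unit also has an unobserved type $A$, which does not change over time. We write $\mu(x,A)$ for the mean potential outcome of such a unit under treatment $x$.

**Assumption 2.1 (Sequential exogeneity).** For $t=1,\dots,T$, the outcome $Y_t$ is integrable and
$$E[Y_t\mid A,X^t,Y^{t-1}]=\mu(X_t,A).$$

The assumption does not restrict the joint distribution of $(A,X_1)$. It also leaves free the *feedback process*, which is the distribution of $X_{t+1}$ given $(A,X^t,Y^t)$. A *structure* consists of a function $\mu$ and a distribution of $(A,X,Y)$ that satisfy Assumption 2.1. The *design* $P$ of a structure is its distribution of $X$. Two structures are *observationally equivalent* if they give $(X,Y)$ the same distribution.

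We consider three models, in which $\alpha$ and $\beta$ are real-valued functions of $A$.

- **Nonparametric model:** $\mu$ is unrestricted.
- **Linear model:** $\mu(x,A)=\alpha+\beta x$.
- **Binary choice model:** $Y_t\in\{0,1\}$ and $\mu(x,A)=F(\theta x+\alpha)$. The coefficient $\theta$ is common to all units, and the link $F$ is a known, strictly increasing distribution function on $\mathbb R$.

The second model is the usual setting for production functions and consumption equations with heterogeneous slopes. The third includes the fixed effects logit and probit.

**Remark 2.1.** By iterated expectations, Assumption 2.1 implies the versions of sequential exogeneity that condition only on $(\alpha,\beta)$, that omit lagged outcomes, or that omit the type altogether. Our impossibility results therefore hold under those versions too. ∎

## 3 Sign Preservation and One-Way Histories

Call a structure *positive* if $x\mapsto\mu(x,A)$ is almost surely strictly increasing, and *negative* if it is almost surely strictly decreasing. An *estimand* is any real-valued function of the distribution of $(X,Y)$.

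**Definition 3.1 (Strong sign preservation).** An estimand $\Delta$ satisfies **strong sign preservation** at $P$ in a given model if, among the structures of that model with design $P$, $\Delta>0$ for every positive structure and $\Delta<0$ for every negative one.

The concept is that of Bugni, Canay, and McBride (2023), and it is close to the weakly causal estimands of Blandhol et al. (2022). We impose it in both directions so as to exclude constants. An estimand with this property exists exactly when no positive structure with design $P$ is observationally equivalent to a negative one.

Without feedback, the requirement is easily met. If $E[Y_t\mid A,X]=\mu(X_t,A)$, then
$$\sum_{t<T}E[\operatorname{sign}(X_{t+1}-X_t)(Y_{t+1}-Y_t)]$$
has the correct sign as soon as some units change treatment, by the logic of Manski (1987). With feedback, the direction of the change may depend on the shock to $Y_t$, and this argument fails. The next definition singles out the histories at which it cannot.

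**Definition 3.2 (One-way histories).** For $t<T$, let
$$p_t^+(X^t)=\Pr\{X_{t+1}>X_t\mid X^t\},\qquad p_t^-(X^t)=\Pr\{X_{t+1}<X_t\mid X^t\}.$$
A history $X^t$ is **one-way** if exactly one of these two probabilities is positive. The design **has one-way histories** if this happens with positive probability for some $t<T$. Otherwise the design is **two-way**.

The condition involves only the observed distribution of $X$. A binary treatment has one-way histories whenever some units switch. So does a nonnegative treatment that leaves zero with positive probability, and so does a cumulative treatment that sometimes grows. In contrast, a design is two-way if it has a positive density on $I^T$ for an interval $I$. Every nondegenerate Gaussian design is two-way, however strong its mean reversion.

## 4 Characterizing Sign-Preserving Estimands

We begin with the estimands that are used in practice, and then turn to arbitrary ones.

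### 4.1 Instrumental variables estimands

For bounded functions $\phi=(\phi_1,\dots,\phi_{T-1})$, let
$$\Delta_\phi=\sum_{t<T}E[\phi_t(X^t)(Y_{t+1}-Y_t)].$$
This is the reduced form of a first-differenced regression that uses past treatments as instruments. Assumption 2.1 gives the decomposition
$$\Delta_\phi=\sum_{t<T}E\big[\phi_t(X^t)\{\mu(X_{t+1},A)-\mu(X_t,A)\}\big]. \tag{1}$$
In the linear model it becomes
$$\Delta_\phi=E[\omega_\phi(X)\beta],\qquad \omega_\phi(X)=\sum_{t<T}\phi_t(X^t)(X_{t+1}-X_t). \tag{2}$$
The weight $\omega_\phi$ depends only on the treatment path, and it can be negative. One choice that avoids negative weights is
$$\phi_t^*=I\{p_t^+>0=p_t^-\}-I\{p_t^->0=p_t^+\}. \tag{3}$$
It uses only one-way histories, and so it vanishes in a two-way design.

**Remark 4.1.** If $X$ were the price of an asset, $\omega_\phi$ would be the gain from the trading strategy $\phi$. A nonnegative and nonzero weight is then an arbitrage. The equivalence of (a) and (b) below is the familiar fact that a multi-period arbitrage exists only if a one-period arbitrage does (Föllmer and Schied, 2016, Chapter 5). ∎

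### 4.2 Arbitrary estimands

Negative weights in (2) do not by themselves rule out other estimands. Assumption 2.1 also restricts products of outcomes from different periods, and the binary choice model specifies a full likelihood for the outcomes. Our main result shows that none of this additional information enlarges the set of designs that reveal the sign.

**Theorem 4.1.** Fix $T\ge2$, a design $P$, and a link $F$. The following statements are equivalent:

(a) $P$ has one-way histories.

(b) For some bounded $\phi$, the weight $\omega_\phi(X)$ is nonnegative almost surely and positive with positive probability.

(c) Some estimand satisfies strong sign preservation at $P$ in the nonparametric model.

(d) Some estimand satisfies strong sign preservation at $P$ in the linear model.

(e) Some estimand satisfies strong sign preservation at $P$ in the binary choice model.

Under (a), the estimand $\Delta_{\phi^*}$ works in all three models. If $P$ is two-way, then for any $\theta_-\le0<\theta_+$ the binary choice model contains two observationally equivalent structures with design $P$ and coefficients $\theta_+$ and $\theta_-$.

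The theorem has three implications for two-way designs. First, no convex average of the slopes $\beta$ is identified throughout the linear model, whatever its weights. Second, additional periods do not help, and neither does a treatment with large support. Third, taking $\theta_-=0$ shows that every level-$a$ test of $\theta=0$ has power at most $a$ against some structure with coefficient $\theta_+$. This holds at every sample size and however large $\theta_+$ is.

The following example shows that the phenomenon arises with moderate numbers and a nonzero first stage.

**Example 4.1.** Let $T=2$ and $X_1=0$, and let the outcomes be binary. There are two equally likely types, with
$$\mu(x,1)=\tfrac13+\tfrac{x}{18},\qquad \mu(x,2)=\tfrac23+\tfrac x6.$$
Type 1 always moves to $X_2=1$. Type 2 moves to $X_2=-1$ if $Y_1=0$, and to $X_2=\pm1$ with equal probabilities if $Y_1=1$. Then $\Pr\{X_2=1\}=2/3$, and $Y_1$ is a fair coin independent of $X_2$. Given $(Y_1,X_2)$, the probability that $Y_2=Y_1$ is $11/18$ if $X_2=1$ and $1/2$ if $X_2=-1$. The observed distribution is therefore unchanged when $(Y_1,Y_2)$ is replaced by $(1-Y_1,1-Y_2)$. That replacement produces a structure with slopes $-1/18$ and $-1/6$.

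**Remark 4.2.** Theorem 4.1 fixes the design and lets the distribution of outcomes vary. It does not say that the sign is ambiguous at *every* observed distribution; the bounds of Lee (2026), for instance, may exclude zero. It also relies on unrestricted heterogeneity. Our binary choice structures may use very negative fixed effects. In the linear model, if $\beta\in[b,\kappa b]$ for some $b>0$, then (2) is positive whenever $\kappa E[\max(-\omega_\phi,0)]<E[\max(\omega_\phi,0)]$. This is a condition on the gain-loss ratio of Bernardo and Ledoit (2000). ∎

**Remark 4.3.** The impossibility carries over to any model that nests ours, such as one with lagged outcomes or time effects. In the linear model it is not tied to discrete outcomes. Adding independent, mean-zero, continuous noise to each $Y_t$ preserves both Assumption 2.1 and observational equivalence. ∎

### 4.3 The logit with time effects

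Applications usually allow the outcome to drift over time. Let $\Lambda$ be the logistic link and suppose that
$$\Pr\{Y_t=1\mid\alpha,X^t,Y^{t-1}\}=\Lambda(\theta X_t+\delta_t+\alpha), \tag{4}$$
where $\delta\in\mathbb R^T$ is unknown. Such a structure is positive if $\theta>0$ and negative if $\theta<0$.

**Theorem 4.2.** Some estimand satisfies strong sign preservation at $P$ in model (4) if and only if, for every $c\in\mathbb R^T$, the distribution of $X-c$ has one-way histories.

The proof rests on a bound that takes the place of the conditional logit identity. Let $I_t(X^t)$ be the open interval between the conditional essential infimum and supremum of $X_{t+1}-X_t$ given $X^t$, or the single point when the two coincide. Then, almost surely,
$$\ell_t(X^t)\equiv\log\frac{\Pr\{Y_t=0,Y_{t+1}=1\mid X^t\}}{\Pr\{Y_t=1,Y_{t+1}=0\mid X^t\}}\ \in\ \delta_{t+1}-\delta_t+\theta\, I_t(X^t). \tag{5}$$
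If the interval of one history lies above that of another at the same date, the difference between their log odds has the sign of $\theta$.

Consider, for example, the staggered adoption of a binary treatment. The condition of Theorem 4.2 holds exactly when some units adopt at a date at which others are already treated. With a single adoption date, as in the classical difference-in-differences design, no sign-preserving estimand exists.

### 4.4 The magnitude of the coefficient

Theorem 4.1 leaves open whether $\theta$ is identified at well-behaved structures with a continuous treatment. Our last result shows that it is not. Let $\lambda$ and $\nu$ be probability measures on $\mathbb R$ with compact supports, and suppose that $\lambda$ is not a point mass. Either measure may be discrete or continuous.

**Assumption 4.1.** The link $F$ is continuous, $X_1\in\operatorname{supp}\lambda$, and the following hold for some $\kappa>1$.

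(i) The distribution of $\alpha$ given $X_1$ has a $\nu$-density with values in $[1/\kappa,\kappa]$.

(ii) For $t<T$, the distribution of $X_{t+1}$ given $(\alpha,X^t,Y^t)$ has a $\lambda$-density with values in $[1/\kappa,\kappa]$.

(iii) For distinct $x,x'\in\operatorname{supp}\lambda$, the functions $1$, $F(\theta x+\cdot)$, and $F(\theta x'+\cdot)$ are linearly independent in $L^2(\nu)$.

**Theorem 4.3.** Consider a binary choice structure with coefficient $\theta$ that satisfies Assumption 4.1. Then there is $\varepsilon>0$ such that every $\tilde\theta$ with $|\tilde\theta-\theta|<\varepsilon$ is the coefficient of an observationally equivalent binary choice structure.

Condition (iii) holds for the logit and the probit whenever $\theta\ne0$ and $\nu$ has at least three support points. Indeed, a linear combination that vanishes at three points has a derivative that vanishes at two. For a nontrivial combination this is impossible, because $F'(\theta x+\cdot)/F'(\theta x'+\cdot)$ is strictly monotone when $F'$ is strictly log-concave.

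Bonhomme, Dano, and Graham (2023, Corollary 3) prove the failure of point identification under condition (iii) for a binary treatment, finitely many types, and a Jacobian of locally constant rank. Theorem 4.3 needs none of these three restrictions.

## 5 Concluding Remarks

Under feedback and unrestricted heterogeneity, whether a short panel is sure to reveal the direction of an effect depends on one observable property of the treatment: it must sometimes be able to move in one direction only. The identification of the sign for binary treatments is thus a consequence of their support, and it does not extend to continuous treatments with full support. For such treatments, a guarantee about the sign requires further assumptions on the heterogeneity or on the feedback process. We have not characterized the designs that reveal the sign when there are several treatments, or when time effects are present outside the logit.

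## References

Anderson, T. W. and C. Hsiao (1981). Estimation of dynamic models with error components. *Journal of the American Statistical Association* 76, 598–606.

Arellano, M. and S. Bond (1991). Some tests of specification for panel data: Monte Carlo evidence and an application to employment equations. *Review of Economic Studies* 58, 277–297.

Arellano, M. and S. Bonhomme (2012). Identifying distributional characteristics in random coefficients panel data models. *Review of Economic Studies* 79, 987–1020.

Bernardo, A. and O. Ledoit (2000). Gain, loss, and asset pricing. *Journal of Political Economy* 108, 144–172.

Blandhol, C., J. Bonney, M. Mogstad, and A. Torgovitsky (2022). When is TSLS actually LATE? NBER Working Paper 29709.

Bonhomme, S. (2025). Back to feedback: Dynamics and heterogeneity in panel data. arXiv:2512.17576.

Bonhomme, S., K. Dano, and B. S. Graham (2023). Identification in a binary choice panel data model with a predetermined covariate. arXiv:2301.05733.

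Botosaru, I., I. Loh, and C. Muris (2026). An adversarial approach for models with a linear-in-measures representation: Identification, computation, and inference. arXiv:2609.32076.

Bugni, F. A., I. A. Canay, and S. McBride (2023). Decomposition and interpretation of treatment effects in settings with delayed outcomes. arXiv preprint.

Chamberlain, G. (2010). Binary response models for panel data: Identification and information. *Econometrica* 78, 159–168.

Chamberlain, G. (2022). Feedback in panel data models. *Journal of Econometrics* 226, 4–20.

Chernozhukov, V., I. Fernández-Val, J. Hahn, and W. Newey (2013). Average and quantile effects in nonseparable panel models. *Econometrica* 81, 535–580.

Föllmer, H. and A. Schied (2016). *Stochastic Finance*, 4th ed. De Gruyter.

Honoré, B. and E. Tamer (2006). Bounds on parameters in panel dynamic discrete choice models. *Econometrica* 74, 611–629.

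Imai, K. and I. S. Kim (2019). When should we use unit fixed effects regression models for causal inference with longitudinal data? *American Journal of Political Science* 63, 467–490.

Lee, W. (2026). Identification and estimation of dynamic random coefficient models. arXiv:2505.01600.

Manski, C. F. (1987). Semiparametric analysis of random effects linear models from binary panel data. *Econometrica* 55, 357–362.

Marx, P., E. Tamer, and X. Tang (2024). Heterogeneous intertemporal treatment effects via dynamic panel data models. Working paper.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

## A Appendix

### A.1 Proofs

We use the following finite objects.

- A *tree* $\tau$ is a finite set of paths in $\mathbb R^T$ with a common first coordinate. Its *nodes* are the initial segments $x^t$ of these paths. Each node with $t<T$ has either one child, with $x_{t+1}=x_t$, or two children, with $x_{t+1}\in\{d,u\}$ for some $d<x_t<u$.
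- A *rule* $\sigma$ assigns a child of $x^t$ to each pair $(x^t,y^t)$, where $x^t$ is a node, $t<T$, and $y^t\in\{0,1\}^t$.
- A *curve* is a function $m$ that takes values in $(0,1)$ at the treatment levels appearing in $\tau$.

Given a curve and a rule, generate $(X,Y)$ by drawing $Y_t$ as Bernoulli$(m(X_t))$ given the past and then moving to the child $\sigma(X^t,Y^t)$. We write $Q_{m,\sigma}$ for the resulting distribution, viewed as a vector indexed by $\tau\times\{0,1\}^T$.

**Theorem A.1.** Let $P$ be two-way and let $p_*\in[0,1)$. For $n\ge1$, let $m_n^+,m_n^-:\mathbb R\to\mathbb R$ satisfy:

(i) $m_n^+$ is strictly increasing and $m_n^-$ is nonincreasing;

(ii) for each $x$, $m_n^\pm(x)\to p_*$ as $n\to\infty$, and $m_n^\pm(x)>p_*$ for all large $n$.

Then there are two observationally equivalent structures with binary outcomes and design $P$, such that $\mu(\cdot,A)\in\{m_n^+:n\ge1\}$ in the first and $\mu(\cdot,A)\in\{m_n^-:n\ge1\}$ in the second.

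*Proof. Step 1: $P$ is a mixture of distributions on trees.* Fix a version of the conditional distribution of $X_{t+1}$ given $X^t$ for each $t<T$. On the null set of one-way histories, replace it by the point mass at $x_t$. This does not change $P$. At every history, $p_t^+$ and $p_t^-$ are now both zero or both positive.

Grow a random tree as follows. Draw the root from the distribution of $X_1$. At each node $x^t$ with $t<T$, use fresh randomness to do one of two things.

- With probability $1-p_t^+-p_t^-$, attach the single child $x_{t+1}=x_t$, with transition probability one.
- Otherwise, draw $u$ and $d$ from the conditional distribution of $X_{t+1}$ restricted to $(x_t,\infty)$ and to $(-\infty,x_t)$, respectively. Attach both, with transition probabilities $p_t^+/(p_t^++p_t^-)$ and $p_t^-/(p_t^++p_t^-)$.

The transition probabilities define a distribution $\pi$ on the tree $\tau$ that gives positive mass to every path. If we draw $(\tau,\pi)$ and then a path from $\pi$, each step of the path has the conditional distribution fixed above. The path therefore has distribution $P$.

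*Step 2: mixing weights.* By Lemma A.2, for each $(\tau,\pi)$ there are finitely supported probability weights $\gamma^+$ and $\gamma^-$, placed only on pairs $(n,\sigma)$ for which the corresponding $m_n^\pm$ is a curve, such that
$$\sum_{n,\sigma}\gamma^+_{n,\sigma}Q_{m_n^+,\sigma}=\sum_{n,\sigma}\gamma^-_{n,\sigma}Q_{m_n^-,\sigma},\quad\text{and this distribution has $X$-marginal }\pi. \tag{A-1}$$
Any nonnegative solution of (A-1) consists of probability weights, since each $Q_{m,\sigma}$ has mass one.

The weights can be chosen measurably. There are finitely many shapes of trees. For a given shape, (A-1) is a finite system of linear equations in nonnegative unknowns. It has countably many columns, whose entries are Borel functions of $(\tau,\pi)$. By Carathéodory's theorem, it has a nonnegative solution supported on linearly independent columns. Enumerate the finite sets of columns, and select the first set whose columns come from curves, are linearly independent, and support a nonnegative solution. These are Borel conditions, and the solution is given by the least squares formula, so the selection is Borel.

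*Step 3: the structures.* For each sign, draw $(\tau,\pi)$, then $(n,\sigma)$ from $\gamma^\pm$, and then $(X,Y)$ from $Q_{m_n^\pm,\sigma}$. Set $A=(\tau,\pi,n,\sigma)$ and $\mu(\cdot,A)=m_n^\pm$. Assumption 2.1 holds by construction. By (A-1), the distribution of $(X,Y)$ given $(\tau,\pi)$ is the same in the two structures. By Step 1, the design is $P$. ∎

**Proof of Theorem 4.1.** Suppose that (a) holds. Almost surely, $X_{t+1}\ge X_t$ on $\{\phi_t^*=1\}$ and $X_{t+1}\le X_t$ on $\{\phi_t^*=-1\}$. For some $t$, the event $\{\phi_t^*\ne0,\ X_{t+1}\ne X_t\}$ has positive probability. This gives (b) with $\phi=\phi^*$. In a positive structure, every integrand in (1) is then nonnegative, and one of them is positive with positive probability. Hence $\Delta_{\phi^*}>0$. Likewise, $\Delta_{\phi^*}<0$ in a negative structure, and so (c) holds.

Statement (c) implies (d) and (e), because those models are contained in the nonparametric one. Statement (b) implies (d) by (2).

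It remains to show that (d) and (e) fail when $P$ is two-way. For (d), apply Theorem A.1 with $p_*=1/2$ and
$$m_n^\pm(x)=\frac12+\frac1n\pm\frac{x}{n^2}.$$
This yields a positive and a negative linear structure that are observationally equivalent. For the last claim of the theorem, apply Theorem A.1 with $p_*=0$ and $m_n^\pm(x)=F(\theta_\pm x-n)$. Taking $\theta_-<0$ shows that (e) fails. ∎

**Proof of Theorem 4.2.** Suppose that $X-c$ is two-way for some $c$. Apply the last claim of Theorem 4.1 to $X-c$, with $F=\Lambda$ and $\theta_\pm=\pm1$. The two resulting structures satisfy (4) with $\delta=-\theta_\pm c$ and are observationally equivalent. Hence no estimand preserves the sign.

For the converse, we first prove (5). Condition throughout on $X^t$, and put
$$z=\theta X_t+\delta_t+\alpha,\qquad S=\theta(X_{t+1}-X_t)+\delta_{t+1}-\delta_t,\qquad \ell=\ell_t(X^t).$$
The number $\ell$ is finite because $0<\Lambda<1$. Its definition and (4) at date $t+1$ give
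$$E\big[(1-Y_t)\Lambda(z+S)-e^{\ell}Y_t\{1-\Lambda(z+S)\}\mid X^t\big]=0.$$
The same equation holds with $\ell$ in place of $S$. This follows from (4) at date $t$ and the identity $\{1-\Lambda(z)\}\Lambda(z+\ell)=e^\ell\Lambda(z)\{1-\Lambda(z+\ell)\}$. Subtracting one equation from the other,
$$E\big[(1-Y_t+e^\ell Y_t)\{\Lambda(z+S)-\Lambda(z+\ell)\}\mid X^t\big]=0.$$
The first factor is positive and the second has the sign of $S-\ell$. Thus, given $X^t$, either $S=\ell$ almost surely or $S-\ell$ takes both signs with positive probability. This is (5).

Now suppose that two structures with design $P$ and parameters $(\theta,\delta)$ and $(\theta',\delta')$ are observationally equivalent, where $\theta>0>\theta'$. They have the same $\ell_t$ and $I_t$. By (5), there are almost surely $i,i'\in I_t(X^t)$ with
$$\delta_{t+1}-\delta_t+\theta i=\delta'_{t+1}-\delta'_t+\theta' i'.$$
Let $c=(\delta'-\delta)/(\theta-\theta')$. Since $I_t(X^t)$ is convex,
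$$c_{t+1}-c_t=\frac{\theta i+|\theta'|i'}{\theta+|\theta'|}\in I_t(X^t).$$
This holds almost surely for every $t<T$, which means that $X-c$ is two-way. Therefore, if no such $c$ exists, no observed distribution arises from both a positive and a negative structure. The estimand that equals $1$ on the distributions generated by positive structures, and $-1$ elsewhere, then preserves the sign. ∎

**Proof of Theorem 4.3.** Write $F_1(x,\alpha)=F(\theta x+\alpha)$ and $F_0=1-F_1$, and define $\tilde F_1$ and $\tilde F_0$ in the same way from $\tilde\theta$. Let $q_t(\alpha;x^t,y^{t-1})$ be the density of $(\alpha,X_2,\dots,X_t,Y^{t-1})$ given $X_1=x_1$, with respect to $\nu$, $\lambda$, and counting measure. By Assumption 4.1, each $q_t$ is bounded and bounded away from zero. Moreover,
$$\int q_1\,d\nu=1,\qquad \int q_{t+1}\,\lambda(dx_{t+1})=q_t\,F_{y_t}(x_t,\alpha). \tag{A-2}$$
The observed density given $X_1$ is $\int q_TF_{y_T}(x_T,\alpha)\,d\nu$. Conversely, any positive measurable functions $\tilde q_t$ that satisfy (A-2) with $\tilde F$ in place of $F$ define a structure with coefficient $\tilde\theta$. Its feedback densities are $\tilde q_{t+1}/(\tilde q_t\tilde F_{y_t})$.

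We construct such functions in the form $\tilde q_t=q_t+\eta_t$, where at every history
$$\int\eta_t\,d\nu=0,\qquad \int\eta_t\,\tilde F_1(x_t,\alpha)\,d\nu=r_t\equiv\int q_t\,(F_1-\tilde F_1)(x_t,\alpha)\,d\nu. \tag{A-3}$$
These equations say that $\int\tilde q_t\tilde F_y\,d\nu=\int q_tF_y\,d\nu$ for $y=0,1$. At $t=T$ this is observational equivalence, provided we keep the distribution of $X_1$ fixed. Below, $o(1)$ denotes a term that tends to zero uniformly in all arguments as $\tilde\theta\to\theta$. By uniform continuity of $F$, we have $r_t=o(1)$.

Let $s_x$ be the standard deviation of $\tilde F_1(x,\cdot)$ under $\nu$, and let
$$e_x=\frac{\tilde F_1(x,\cdot)-\int\tilde F_1(x,\cdot)\,d\nu}{s_x}.$$
By condition (iii), continuity, and compactness, $s_x$ is bounded away from zero and $e_x$ is uniformly bounded, for $x\in\operatorname{supp}\lambda$ and $\tilde\theta$ near $\theta$. With $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\nu)$, define an operator on bounded functions by
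$$(Gg)(x)=\int\langle e_x,e_{x'}\rangle\, g(x')\,\lambda(dx').$$
At $\tilde\theta=\theta$, condition (iii) gives $|\langle e_x,e_{x'}\rangle|<1$ for $x\ne x'$. Since $\lambda$ is not a point mass, $\int|\langle e_x,e_{x'}\rangle|\,\lambda(dx')<1$ for each $x$. This integral is continuous in $(x,\tilde\theta)$. Hence, for $\tilde\theta$ near $\theta$, the norm of $G$ under the supremum norm is bounded by a constant less than one. The inverse $(I-G)^{-1}=\sum_{k\ge0}G^k$ is then uniformly bounded.

Set $\eta_1=(r_1/s_{x_1})\,e_{x_1}$, which satisfies (A-3) and is $o(1)$. Suppose that $\eta_t$ has these two properties, and fix $(x^t,y^t)$. The function
$$\rho(\alpha)=\tilde q_t\tilde F_{y_t}(x_t,\alpha)-q_tF_{y_t}(x_t,\alpha)$$
has $\nu$-mean zero and is $o(1)$. Writing $x$ for $x_{t+1}$, let
$$g=(I-G)^{-1}h,\qquad h(x)=\frac{r_{t+1}(x)}{s_x}-\langle\rho,e_x\rangle,$$
and
$$\eta_{t+1}(\alpha;x)=\rho(\alpha)+g(x)e_x(\alpha)-\int g(x')e_{x'}(\alpha)\,\lambda(dx').$$
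Then $\int\eta_{t+1}\,\lambda(dx)=\rho$, which is (A-2) for $\tilde q_{t+1}$. Each of the three terms has $\nu$-mean zero, and
$$\int\eta_{t+1}\tilde F_1(x,\alpha)\,d\nu=s_x\{\langle\rho,e_x\rangle+g(x)-(Gg)(x)\}=r_{t+1}(x).$$
So (A-3) holds at $t+1$. The function $\eta_{t+1}$ is measurable in the history and is $o(1)$. By induction, every $\tilde q_t$ is positive once $\tilde\theta$ is close enough to $\theta$. ∎

### A.2 Auxiliary Lemmas

Throughout this subsection, $\tau$ is a tree and $m_n^\pm$ satisfy (i) and (ii) of Theorem A.1. Fix $n_0$ such that $m_n^+$ and $m_n^-$ are curves for all $n\ge n_0$.

**Lemma A.1.** Let $w$ be a vector of weights indexed by $\tau\times\{0,1\}^T$. Suppose that
$$w\cdot Q_{m_n^+,\sigma}\ \ge\ 0\ \ge\ w\cdot Q_{m_n^-,\sigma}$$
for all $n\ge n_0$ and all rules $\sigma$. Then $w\cdot Q_{m,\sigma}=0$ for every curve $m$ and every rule $\sigma$.

*Proof.* A *state* is either a pair $(x^t,y^{t-1})$, just before an outcome, or a pair $(x^t,y^t)$, just after it. In both cases we call $x=x_t$ its current treatment. Let $v_r(m,\sigma)$ be the expectation of $w(X,Y)$ when the process is started at state $r$, and put
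$$L_r(n)=\min_\sigma v_r(m_n^+,\sigma),\qquad H_r(n)=\max_\sigma v_r(m_n^-,\sigma).$$

We claim that for every state $r$ there is a polynomial $W_r$ such that, for all large $n$,
$$L_r(n)\le W_r(m_n^+(x))\qquad\text{and}\qquad W_r(m_n^-(x))\le H_r(n), \tag{A-4}$$
and such that $r$ is of one of the following two kinds:

- *flat*: $v_r(m,\sigma)=W_r(m(x))$ for every curve $m$ and every rule $\sigma$;
- *strict*: for each large $n$, at least one inequality in (A-4) is strict.

We argue by backward induction. A terminal state $(x^T,y^T)$ is flat, with the constant polynomial $w(x^T,y^T)$.

*Before an outcome.* Let $r1$ and $r0$ be the two successors of $r$, and set
$$W_r(p)=pW_{r1}(p)+(1-p)W_{r0}(p).$$
A rule can be chosen separately after the two outcomes, so
$$L_r(n)=m_n^+(x)L_{r1}(n)+\{1-m_n^+(x)\}L_{r0}(n).$$
The same identity holds for $H_r$ with $m_n^-$. Hence (A-4) holds. The state $r$ is flat if both successors are flat. Otherwise it is strict, because both outcomes have positive probability.

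*After an outcome, with one child.* The current treatment does not change, so $r$ inherits the polynomial and the kind of its successor.

*After an outcome, with two children.* Label the successors by their treatments $d<x<u$. Then $L_r=\min(L_d,L_u)$ and $H_r=\max(H_d,H_u)$. Choose $\varepsilon>0$ so that each of $W_d$ and $W_u$ is either constant or strictly monotone on $J=[p_*,p_*+\varepsilon]$. For large $n$, the values of $m_n^\pm$ at $d$, $x$, and $u$ lie in the interior of $J$. The following three cases are exhaustive.

1. *$W_d$ is strictly increasing on $J$.* Take $W_r=W_d$. By (i),
$$L_r(n)\le W_d(m_n^+(d))<W_d(m_n^+(x)),\qquad H_r(n)\ge W_d(m_n^-(d))\ge W_d(m_n^-(x)).$$
So (A-4) holds and $r$ is strict.

2. *$W_u$ is strictly decreasing on $J$.* Take $W_r=W_u$. By (i),
$$L_r(n)\le W_u(m_n^+(u))<W_u(m_n^+(x)),\qquad H_r(n)\ge W_u(m_n^-(u))\ge W_u(m_n^-(x)).$$
Again (A-4) holds and $r$ is strict.

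3. *$W_d$ is nonincreasing and $W_u$ is nondecreasing on $J$.* Let $a=W_d(p_*)$ and $b=W_u(p_*)$, and take $W_r\equiv(a+b)/2$. If $a\ne b$, then $\limsup_n L_r(n)\le\min(a,b)$ and $\liminf_n H_r(n)\ge\max(a,b)$. So (A-4) holds and $r$ is strict. If $a=b$, then (A-4) follows from
$$L_r(n)\le W_d(m_n^+(d))\le a\le W_u(m_n^-(u))\le H_r(n).$$
One of the two middle inequalities is strict unless $W_d$ and $W_u$ are both the constant $a$. In that remaining case, $r$ is flat if both successors are flat. If instead some successor $k$ is strict, then for each large $n$ either $L_k(n)<a$ or $H_k(n)>a$. The same then holds for $r$, so $r$ is strict.

This proves the claim. Now let $r$ be the initial state, where $v_r(m,\sigma)=w\cdot Q_{m,\sigma}$. The hypothesis and (A-4) give, for all large $n$,
$$0\le L_r(n)\le W_r(m_n^+(x_1)),\qquad W_r(m_n^-(x_1))\le H_r(n)\le0.$$
Both $m_n^+(x_1)$ and $m_n^-(x_1)$ tend to $p_*$ from above. A nonzero polynomial has a constant, nonzero sign on some interval $(p_*,p_*+\varepsilon)$, and so $W_r\equiv0$. All four inequalities are then equalities. Thus $r$ is not strict, and so it is flat with $W_r\equiv0$. ∎

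**Lemma A.2.** Let $\pi$ be a distribution on $\tau$ that gives positive mass to every path. Then there is a distribution $Q$ with $X$-marginal $\pi$ that is both a finite mixture of the $Q_{m_n^+,\sigma}$ and a finite mixture of the $Q_{m_n^-,\sigma}$, with $n\ge n_0$.

*Proof.* Let $K^\pm$ be the convex cone of finite nonnegative combinations of the vectors $Q_{m_n^\pm,\sigma}$ with $n\ge n_0$. We use two facts from Rockafellar (1970).

- If two nonempty convex sets in Euclidean space have disjoint relative interiors, they are separated by a hyperplane that does not contain both of them (Theorem 11.3).
- The midpoint of a relative interior point of a convex set and a point of its closure belongs to the set (Theorem 6.1).

Suppose that $K^+$ and $K^-$ have disjoint relative interiors. Both cones contain the origin, so the separating hyperplane passes through it. Hence there is a vector $w$ that is nonnegative on $K^+$, nonpositive on $K^-$, and not identically zero on their union. This contradicts Lemma A.1. So some vector $V$ lies in the relative interior of both cones.

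It remains to adjust the $X$-marginal. For a path $x\in\tau$, let $Q_x^*$ be the distribution under which $X=x$ and the outcomes are independent Bernoulli$(p_*)$. If $\sigma_x$ is a rule that follows $x$ whatever the outcomes, then $Q_{m_n^\pm,\sigma_x}\to Q_x^*$ by (ii). So $Q_x^*$ lies in the closure of both cones.

Let $V_X$ be the $X$-marginal of $V$, and choose $\varepsilon>0$ with $\varepsilon V_X\le\pi$. Define
$$Z=\sum_{x\in\tau}\{\pi(x)-\varepsilon V_X(x)\}\,Q_x^*,\qquad Q=\varepsilon V+Z.$$
The vector $Q$ is the midpoint of $2\varepsilon V$, which lies in the relative interior of each cone, and $2Z$, which lies in the closure of each. Hence $Q\in K^+\cap K^-$. Its $X$-marginal is $\pi$, so its total mass is one. Since every generator also has mass one, both representations of $Q$ are mixtures. ∎
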